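\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{yhmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\Dcap}{\wideparen{\mathcal{D}}}
\newcommand{\wotimes}{\wideparen{\otimes}}
\newcommand{\hK}[1]{\widehat{#1}_K}

\begin{document}
\title[Laurent coverings and analytic differential operators]{Laurent coverings and $p$-adic analytic differential operators}
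\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bode proved that the Ardakov--Wadsley sheaf $\Dcap_X$ is acyclic on every smooth affinoid $X$, and that its sections over affinoid subdomains are Fr\'echet--Stein enveloping algebras with c-flat restriction maps. We give a short proof of this theorem and of its companion for coadmissible modules. The proof applies to every finitely generated Lie--Rinehart algebra over an affinoid algebra, projective or not.

It rests on one statement about Noetherian algebras over a discrete valuation ring: the sequence attached to a Laurent covering with two members is exact and has flat terms.
\end{abstract}
\maketitle

\section{Introduction}
Fix a complete discretely valued field $K$, with valuation ring $R$ and uniformizer $\pi$, and let $X$ be a smooth affinoid $K$-variety with tangent sheaf $\cT$.

Ardakov and Wadsley \cite{AW} constructed a sheaf $\Dcap_X$ of differential operators of infinite order on $X$. They described it on those affinoid subdomains $Y$ for which $\cT(Y)$ has a smooth Lie lattice, that is, a Lie lattice which is projective over a formal model of $\cO(Y)$. Bode removed this condition and obtained the following two results \cite[Theorems 1.1 and 1.2]{Bode}.

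\begin{theorem}\label{main}
On a smooth affinoid $K$-variety $X$, $\Dcap_X$ is a sheaf for the weak topology, and its higher \v{C}ech cohomology is zero. Every affinoid subdomain $Y\subseteq X$ has the following properties.
\begin{enumerate}[(i)]
\item $\Dcap_X(Y)$ is the Fr\'echet completed enveloping algebra $\wideparen{U(\cT(Y))}$.
\item This algebra is two-sided Fr\'echet--Stein.
\item It is c-flat over $\Dcap_X(X)$ on both sides.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainmod}
For every coadmissible $\Dcap_X$-module $\cM$ on a smooth affinoid $K$-variety $X$,
\begin{enumerate}[(i)]
\item $\cM(X)$ is coadmissible over $\Dcap_X(X)$, and $\cM\cong\Loc\cM(X)$;
\item the augmented \v{C}ech complex of $\cM$ is exact for every covering in the weak topology.
\end{enumerate}
\end{theorem}

The purpose of this paper is to prove these theorems more simply. Neither the smoothness of $X$ nor the projectivity of $\cT(X)$ enters our argument, so we obtain the corresponding results for any finitely generated Lie--Rinehart algebra on any affinoid. We have not found the non-projective case in the literature.

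The proof in \cite{Bode} builds sheaves of Banach algebras on an increasing sequence of sites of `accessible' subdomains. Their acyclicity comes from exactness criteria for completed tensor products, together with bounds on the $\pi$-torsion of Tor groups in all degrees. The Fr\'echet--Stein property comes from a criterion of Emerton, after a separatedness argument based on Rinehart's Poincar\'e--Birkhoff--Witt theorem. For c-flatness and for Theorem \ref{mainmod}.(i), the proofs of \cite[Theorems 4.5, 4.9 and 8.4]{AW} are carried over. These methods have since been adapted to fields which are not discretely valued, see \cite[section 4]{Ardakov} and \cite[section 2]{BodeSix}. We know of no other proof of Theorem \ref{main}.

We use the following piece of ring theory instead.

\begin{proposition}\label{key}
Let $S$ be a $\pi$-torsionfree two-sided Noetherian $R$-algebra. Let $f\in S\otimes_RK$ be such that the derivation $[f,-]$ preserves $S$ and is locally nilpotent. Then the sequence
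\begin{equation*}
0\to\hK{S}\to\hK{S[f]}\oplus\hK{S[f^{-1}]}\to\hK{S[f,f^{-1}]}\to0
\end{equation*}
is exact, and all its terms are flat over $\hK{S}$ on both sides.
\end{proposition}

Exactness follows from one application of the ascending chain condition. Flatness for $S[f]$ is a short lemma, which also yields the Fr\'echet--Stein property. Flatness for $S[f,f^{-1}]$ follows by Ore localization, and the exact sequence then gives flatness for $S[f^{-1}]$.

For an enveloping algebra $S$, the proposition describes the covering of $X$ by $\{|f|\leq1\}$ and $\{|f|\geq1\}$. We pass to the Fr\'echet limit at this point, \emph{before} considering any other covering. The limit does not depend on a lattice, so a new lattice may be chosen at each step of Tate's reduction to coverings of this kind. This is why no accessible subdomains, completed tensor products of normed modules or higher Tor groups appear. We do not recover the results of \cite{Bode} about those auxiliary objects.

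Several of the ideas are borrowed. Lemma \ref{adjoin} is a one-variable form of Emerton's argument \cite[Lemma 5.3.8, Proposition 5.3.10]{Emerton}, which goes back to Berthelot \cite[3.5]{Berthelot}; we prove it in full, without a separatedness hypothesis. Lemma \ref{flatcompl} is standard. For commutative $S$, Proposition \ref{key} belongs to Huber's theory of rings with a Noetherian ring of definition \cite{Huber}, and the reduction of exactness to the boundedness of an intersection of lattices appears in \cite{BV}. Deducing flatness for one member of a Laurent covering from the exact sequence is a device of Kedlaya and Liu \cite[section 2]{KL2}. We also follow their formulation of Tate's reduction and of Kiehl's glueing argument \cite[sections 2.4 and 2.7]{KL1}. Our contribution is the direct proof of Proposition \ref{key} for non-commutative rings, and the observation that it suffices for both theorems.

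Section 2 proves Proposition \ref{key}. Section 3 treats enveloping algebras and the Fr\'echet--Stein property. Section 4 deduces the rest of Theorem \ref{main}; its last subsection is needed only for Theorem \ref{mainmod}.

\subsection*{Notation}
For rings and ring homomorphisms, `Noetherian' and `flat' are meant on both sides. For an $R$-module $M$ we put $M_K=M\otimes_RK$, $\widehat{M}=\varprojlim M/\pi^kM$ and $\hK{M}=(\widehat{M})_K$. No module is assumed to be $\pi$-adically separated unless we say so. An affine formal model of an affinoid algebra $A$ is an $R$-subalgebra $\cA$, topologically of finite type, with $\cA_K=A$. The weak topology $X_w$ consists of the affinoid subdomains of $X$ and their finite coverings. When an affinoid $Y$ and a function $f\in\cO(Y)$ are given, we write
\begin{equation*}
Y^+=Y(f),\qquad Y^-=Y(f^{-1}),\qquad Y^{+-}=Y^+\cap Y^-.
\end{equation*}
A superscript $*$ stands for any of $+$, $-$, $+-$.

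\section{Completions and Laurent localizations}

\subsection{Standard facts}
Let $S$ be a Noetherian $R$-algebra. We use the following consequences of the Artin--Rees lemma \cite[3.2.3]{Berthelot}. The ring $\widehat{S}$ is Noetherian and flat over $S$, and $\widehat{S}/\pi^k\widehat{S}=S/\pi^kS$. Finitely generated $\widehat{S}$-modules are $\pi$-adically separated, and $\widehat{M}=\widehat{S}\otimes_SM$ for every finitely generated $S$-module $M$.

In particular, $\hK{S}$ is a Noetherian Banach algebra, and $\widehat{S}$ is $\pi$-torsionfree if $S$ is. If $\overline{S}$ is the image of $S$ in $S_K$, then, as observed in \cite[section 2]{AW},
\begin{equation}\label{torsion}
\hK{\overline{S}}=\hK{S}\otimes_S\overline{S}=\hK{S}.
\end{equation}

Next let $T$ be a ring, and let $f\in T$ be such that $\delta=[f,-]$ is locally nilpotent. The identity
\begin{equation*}
f^ma=\sum_j\binom{m}{j}\delta^j(a)f^{m-j}
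\end{equation*}
shows that, given $a\in T$ and $k\geq0$, we have $f^ma\in Tf^k$ for large $m$, and that $af^k=0$ implies $f^ma=0$ for large $m$. The same holds with the sides exchanged, so the powers of $f$ form a two-sided denominator set. By \cite[section 2.1]{MR}, the Ore localization $T[f^{-1}]$ exists, is flat over $T$, and is Noetherian if $T$ is. The map $T\to T[f^{-1}]$ is universal among ring homomorphisms inverting $f$, and its kernel consists of those $a$ with $f^ma=0$ for some $m$.

\subsection{Two flatness lemmas}

\begin{lemma}\label{adjoin}
Let $S$ be a $\pi$-torsionfree Noetherian $R$-algebra, and let $x\in S_K$ satisfy $[x,S]\subseteq S$. Then the subring $T=S[x]$ of $S_K$ equals $\sum_{i\geq0}x^iS$ and is Noetherian, and $\hK{S}\to\hK{T}$ is flat.
\end{lemma}
\begin{proof}
The ring $T$ is a quotient of the skew polynomial ring $S[t;[x,-]]$. This gives the description of $T$, and shows that $T$ is Noetherian by the Hilbert basis theorem \cite[Theorem 1.2.9]{MR}.

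Let $\iota:S_K\to\hK{S}$ be the natural map. Since $\widehat{S}$ is the closure of $\iota(S)$, we have $[\iota(x),\widehat{S}]\subseteq\widehat{S}$. Hence the subring $E=\widehat{S}[\iota(x)]$ of $\hK{S}$ is Noetherian too, and $\hK{E}$ is flat over $E_K=\hK{S}$.

It remains to identify $\widehat{E}$ with $\widehat{T}$. For each $k\geq0$, $\iota$ induces a bijection
\begin{equation*}
S_K/\pi^kS=\bigcup_{j\geq0}\pi^{-j}S/\pi^kS\longrightarrow\bigcup_{j\geq0}\pi^{-j}\widehat{S}/\pi^k\widehat{S}=\hK{S}/\pi^k\widehat{S}.
\end{equation*}
Now $\iota(T)$ is dense in $E$ for the topology of $\hK{S}$. So this bijection takes $T/\pi^kS$ onto $E/\pi^k\widehat{S}$, and $\pi^kT/\pi^kS$ onto $\pi^kE/\pi^k\widehat{S}$. We obtain isomorphisms $T/\pi^kT\cong E/\pi^kE$ compatible with the maps from $S/\pi^kS$, and thus an isomorphism $\widehat{T}\cong\widehat{E}$ compatible with the maps from $\widehat{S}$.
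\end{proof}

\begin{lemma}\label{flatcompl}
If $S\to T$ is a flat homomorphism of Noetherian $R$-algebras, then $\hK{S}\to\hK{T}$ is flat.
\end{lemma}
\begin{proof}
Let $J$ be a left ideal of $\hK{S}$, with preimage $I$ in $\widehat{S}$. As $\widehat{S}/I$ is $\pi$-torsionfree, $I/\pi^kI\to S/\pi^kS$ is injective for all $k$. Tensoring with $T$ shows that $\mu:\widehat{T}\otimes_{\widehat{S}}I\to\widehat{T}$ is injective modulo every $\pi^k$. The source of $\mu$ is finitely generated over $\widehat{T}$, hence separated, so $\mu$ is injective. After inverting $\pi$, we find that $\hK{T}\otimes_{\hK{S}}J\to\hK{T}$ is injective. Right ideals are treated in the same way.
\end{proof}

\subsection{The Laurent sequence}\label{laurent}
Let $S$ and $f$ be as in Proposition \ref{key}. Put $S^+=S[f]\subseteq S_K$ and $S^{+-}=S^+[f^{-1}]$. Being flat over $S^+$, the ring $S^{+-}$ is $\pi$-torsionfree, so it is a subring of $S_K[f^{-1}]$. Let $S^-=S[f^{-1}]$ denote the subring of $S^{+-}$ generated by $f^{-1}$ and the image of $S$. Iterating $sf^{-1}=f^{-1}s+f^{-1}\delta(s)f^{-1}$ gives $sf^{-1}=\sum_{j\geq0}f^{-j-1}\delta^j(s)$ for $s\in S$, a finite sum. Therefore
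\begin{equation}\label{spans}
S^+=\sum_{i\geq0}f^iS,\qquad S^-=\sum_{i\leq0}f^iS,\qquad S^{+-}=\sum_{i\in\mathbb{Z}}f^iS.
\end{equation}
With $D=\hK{S}$ and $D^*=\hK{S^*}$, the sequence of Proposition \ref{key} is the sequence of $D$-bimodules
\begin{equation}\label{seq}
0\to D\to D^+\oplus D^-\to D^{+-}\to0,
\end{equation}
whose maps are the diagonal and the difference.

\begin{proof}[Proof of Proposition \ref{key}]
Let $N\subseteq S^+$ be the preimage of $S^-$. By \eqref{spans} we have an exact sequence
\begin{equation*}
0\to N\to S^+\oplus S^-\to S^{+-}\to0.
\end{equation*}
Its last term is $\pi$-torsionfree, so it stays exact modulo each $\pi^k$, and hence after completion. Since $S\subseteq N$, the exactness of \eqref{seq} follows once we know that $\pi^cN\subseteq S$ for some $c$.

Put $F_k=S+fS+\dots+f^kS\subseteq S^+$. Left multiplication by $f$ gives surjections of cyclic right $S$-modules
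\begin{equation*}
F_1/F_0\twoheadrightarrow F_2/F_1\twoheadrightarrow F_3/F_2\twoheadrightarrow\cdots.
\end{equation*}
As $S$ is Noetherian, there is $d\geq0$ such that $F_k/F_{k-1}\to F_{k+1}/F_k$ is injective for all $k>d$. We claim that $N\subseteq F_d$. If $a\in N$, then $a=\sum_{i=0}^rf^{-i}s_i$ in $S^{+-}$ for some $s_i\in S$. For large $m$ it follows that $f^ma=\sum_if^{m-i}s_i$ in $S^+$, so $f^ma\in F_m$. If we had $a\in F_k\setminus F_{k-1}$ with $k>d$, injectivity would give $f^ma\notin F_{k+m-1}\supseteq F_m$. This proves the claim. Since $f\in S_K$, some power of $\pi$ takes $F_d$ into $S$. Thus \eqref{seq} is exact.

The map $D\to D^+$ is flat by Lemma \ref{adjoin}, and $D^+\to D^{+-}$ is flat by Lemma \ref{flatcompl}. So the two outer terms of \eqref{seq} are flat over $D$. Then so is the middle term, and so is its summand $D^-$.
\end{proof}

\section{Completed enveloping algebras}

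Let $B$ be a commutative algebra over a commutative ring $k$. A \textbf{$(k,B)$-Lie algebra}, or Lie--Rinehart algebra \cite{Rinehart}, is a $B$-module and $k$-Lie algebra $L$ with a $B$-linear Lie homomorphism $L\to\Der_k(B)$, such that $[x,by]=b[x,y]+x(b)y$ for $x,y\in L$ and $b\in B$. Its enveloping algebra $U_B(L)$ is the universal $k$-algebra receiving an algebra homomorphism from $B$ and a Lie homomorphism from $L$, subject to the relations $b\cdot x=bx$ and $[x,b]=x(b)$. The graded ring of its degree filtration is a quotient of $\Sym_BL$. Hence $U_B(L)$ is Noetherian when $B$ is Noetherian and $L$ is finitely generated, by which we always mean finitely generated as a $B$-module.

If $C$ is a commutative $B$-algebra and the action of $L$ lifts to a $B$-linear Lie homomorphism $L\to\Der_k(C)$, then $C\otimes_BL$ is a $(k,C)$-Lie algebra \cite[2.2]{AW}. Such a lift exists and is unique when $C=B_f$. The same is true when $k=K$ and $\Sp C$ is an affinoid subdomain of $\Sp B$; moreover, $K$-linear derivations of affinoid algebras are bounded \cite[2.4]{AW}.

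\begin{lemma}\label{formal}
Let $L$ be a $(k,B)$-Lie algebra.
\begin{enumerate}[(i)]
\item For a commutative $k$-algebra $k'$, we have $U_B(L)\otimes_kk'=U_{B\otimes_kk'}(L\otimes_kk')$.
\item For $f\in B$, the derivation $[f,-]$ of $U_B(L)$ is locally nilpotent, and $U_B(L)[f^{-1}]=U_{B_f}(B_f\otimes_BL)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), both sides have the same universal property. In (ii), local nilpotence holds because the square of $[f,-]$ kills the generators. Let $\phi:U_B(L)\to T$ be a $k$-algebra homomorphism inverting $f$. Extend it to $B_f$, and put $\phi(b\otimes x)=\phi(b)\phi(x)$ for $b\in B_f$ and $x\in L$. Then $[\phi(x),\phi(b)]=\phi(x(b))$, because both sides are derivations $B_f\to T$ and they agree on $B$. The other defining relations follow from this one by the Leibniz rule. So $\phi$ extends uniquely to $U_{B_f}(B_f\otimes_BL)$, which therefore has the universal property of the localization.
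\end{proof}

From now on, $X=\Sp A$ is any affinoid $K$-variety and $L$ is a finitely generated $(K,A)$-Lie algebra. Fix an affine formal model $\cA$ of $A$. A \textbf{Lie lattice} is a finitely generated $\cA$-submodule $\cL\subseteq L$ with $\cL_K=L$, $[\cL,\cL]\subseteq\cL$ and $\cL(\cA)\subseteq\cA$. One obtains a Lie lattice by multiplying the $\cA$-span of a finite generating set of $L$ by a large power of $\pi$. Following \cite[6.2]{AW}, put
\begin{equation*}
D_n=\hK{U_{\cA}(\pi^n\cL)},\qquad\wideparen{U(L)}=\varprojlim_{n\geq1}D_n.
\end{equation*}
The image of $U_{\cA}(\pi^n\cL)$ in $U_{\cA}(\pi^n\cL)_K=U_A(L)$ is the $\pi$-torsionfree Noetherian ring
\begin{equation*}
S_n=\cA+\sum_{j\geq1}(\pi^n\cL)^j,
\end{equation*}
and $D_n=\hK{S_n}$ by \eqref{torsion}.

Let $\Sp A'$ be an affinoid subdomain of $X$, and let $\cA'$, $\cL'$, $S_n'$ be such data for $L'=A'\otimes_AL$. For some $c\geq0$, $\pi^c\cA$ maps into $\cA'$ and $\pi^c\cL$ into $\cL'$. Then $\pi^cS_{n+c}$ maps into $S_n'$ for all $n$, so $U_A(L)\to U_{A'}(L')$ extends uniquely to a continuous homomorphism $\wideparen{U(L)}\to\wideparen{U(L')}$. The case $A'=A$ shows that $\wideparen{U(L)}$ does not depend on $\cA$ or $\cL$. We therefore have a presheaf of Fr\'echet algebras on $X_w$,
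\begin{equation*}
\sU(Y)=\wideparen{U(\cO(Y)\otimes_AL)}.
\end{equation*}

\begin{definition}[{\cite[section 3]{ST}}]
A Fr\'echet $K$-algebra is (two-sided) \textbf{Fr\'echet--Stein} if it is the inverse limit of a sequence of Noetherian Banach $K$-algebras along flat continuous homomorphisms with dense image.
\end{definition}

\begin{theorem}\label{FS}
For every Lie lattice $\cL$, the algebras $D_n$, $n\geq1$, exhibit $\wideparen{U(L)}$ as a Fr\'echet--Stein algebra. Hence $\sU(Y)$ is Fr\'echet--Stein for all $Y\in X_w$.
\end{theorem}
\begin{proof}
Each $D_n$ is a Noetherian Banach algebra in which $U_A(L)$ has dense image. Let $x_1,\dots,x_m$ generate $\pi^n\cL$ over $\cA$, and put $T_j=S_{n+1}[x_1,\dots,x_j]$, so that $T_0=S_{n+1}$ and $T_m=S_n$. As $n\geq1$, we have
\begin{equation*}
[x_j,\cA]\subseteq\cA,\qquad[x_j,\pi^n\cL]\subseteq\pi^{2n}\cL\subseteq\pi^{n+1}\cL.
\end{equation*}
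Thus $[x_j,-]$ maps the generators of $T_{j-1}$ into $T_0$, and so preserves $T_{j-1}$. Applying Lemma \ref{adjoin} to $T_0\subseteq T_1\subseteq\dots\subseteq T_m$ in turn shows that $D_{n+1}\to D_n$ is flat.
\end{proof}

Now let $f\in A$, and rescale $\cL$ so that $\cL(f)\subseteq\cA$. Then $[f,-]$ preserves $S_n$, and it is locally nilpotent by Lemma \ref{formal}. So subsection \ref{laurent} applies to each $S_n$, and provides rings $S_n^*$ and $D_n^*$.

\begin{lemma}\label{identify}
The rings $S_n^*$ are Noetherian, and $\sU(X^*)=\varprojlim D_n^*$ is a Fr\'echet--Stein presentation. The restriction maps of $\sU$ between $X$, $X^+$, $X^-$ and $X^{+-}$ are the limits of the natural maps between $D_n$, $D_n^+$, $D_n^-$ and $D_n^{+-}$.
\end{lemma}
\begin{proof}
Consider the Noetherian rings $\cA^+=\cA[f]\subseteq A$, $\cA^-=\cA[f^{-1}]\subseteq A_f$ and $\cA^{+-}=\cA[f,f^{-1}]\subseteq A_f$, and put $\cB=\widehat{\cA^*}$. Viewing them as cyclic modules over $\cA[s]$, $\cA[t]$ and $\cA[s,t]$, we find that $\cB_K$ is respectively
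\begin{equation*}
A\langle s\rangle/(s-f),\qquad A\langle t\rangle/(ft-1),\qquad A\langle s,t\rangle/(s-f,ft-1).
\end{equation*}
So $\cB$ is an affine formal model of $\cO(X^*)$. Since $x(f)\in\cA$ and $x(f^{-1})=-f^{-2}x(f)$ for $x\in\cL$, the lattice $\cL$ acts on $\cA^*$, and hence on $\cB$. By uniqueness of lifts, this action agrees with the one on $\cO(X^*)$. Thus the image $\cL'$ of $\cB\otimes_{\cA}\cL$ in $\cO(X^*)\otimes_AL$ is a Lie lattice.

By Lemma \ref{formal}.(i), the homomorphism of Noetherian rings
\begin{equation*}
U_{\cA^*}(\cA^*\otimes_{\cA}\pi^n\cL)\to U_{\cB}(\cB\otimes_{\cA}\pi^n\cL)
\end{equation*}
is bijective modulo every $\pi^k$, hence on completions. Modulo $\pi$-torsion, the source is the subring generated by $\cA^*$ and $\pi^n\cL$ in $U_A(L)$ or in $U_A(L)[f^{-1}]$, by Lemma \ref{formal}. This is $S_n^*$. Modulo $\pi$-torsion, the target is the ring $S_n'$ attached to $\cB$ and $\cL'$. So \eqref{torsion} gives $D_n^*\cong\hK{S_n'}$, and Theorem \ref{FS} applies. These isomorphisms are induced by the maps $\cA^*\to\widehat{\cA^*}$, so they commute with the transition and restriction maps.
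\end{proof}

\section{The sheaf $\sU$ and its coadmissible modules}
We work with left modules. Everything in sections 2 and 3 is two-sided, so the same arguments apply to right modules.

\subsection{Localization}
Let $U=\varprojlim U_n$ be Fr\'echet--Stein. A $U$-module is \textbf{coadmissible} if it has the form $M=\varprojlim M_n$, with $M_n$ finitely generated over $U_n$ and transition maps inducing $U_n\otimes_{U_{n+1}}M_{n+1}\cong M_n$. The following facts are proved in \cite[section 3]{ST}. Coadmissibility does not depend on the presentation of $U$, and is preserved by kernels and cokernels. Each map $U\to U_n$ is flat with dense image. For $M$ as above, $U_n\otimes_UM=M_n$ and $\varprojlim^1M_n=0$.

Let $U\to V=\varprojlim V_n$ be a continuous homomorphism of Fr\'echet--Stein algebras. Each map $U\to V_n$ factors through some $U_m$, so for coadmissible $M$ we obtain a coadmissible $V$-module
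\begin{equation*}
V\wotimes_UM=\varprojlim\,(V_n\otimes_UM),\qquad\text{with}\quad V_n\otimes_V(V\wotimes_UM)=V_n\otimes_UM,
\end{equation*}
as in \cite[section 7]{AW}. The second formula shows that $\wotimes$ is transitive. It also gives
\begin{equation*}
\Hom_V(V\wotimes_UM,N)=\varprojlim\Hom_U(M,N_n)=\Hom_U(M,N)
\end{equation*}
for coadmissible $V$-modules $N$. So the functor $V\wotimes_U-$ is independent of the presentations and is right exact. The map $U\to V$ is called \textbf{c-flat} if this functor is exact, or equivalently if it preserves injections. A composite of c-flat maps is c-flat.

For a coadmissible $\sU(X)$-module $M$, define a presheaf on $X_w$ by
\begin{equation*}
(\Loc M)(Y)=\sU(Y)\wotimes_{\sU(X)}M.
\end{equation*}
Then $\Loc\sU(X)=\sU$. By transitivity, the restriction of $\Loc M$ to $Y_w$ is the localization of $(\Loc M)(Y)$.

\begin{proposition}\label{twoterm}
Let $Y\in X_w$ and $f\in\cO(Y)$.
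\begin{enumerate}[(i)]
\item The maps $\sU(Y)\to\sU(Y^*)$ are c-flat.
\item If $M$ is a coadmissible $\sU(X)$-module and $\cM=\Loc M$, the sequence
\begin{equation*}
0\to\cM(Y)\to\cM(Y^+)\oplus\cM(Y^-)\to\cM(Y^{+-})\to0
\end{equation*}
is exact.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $Y=X$. Choose $\cL$ with $\cL(f)\subseteq\cA$, and put $M_n=D_n\otimes_{\sU(X)}M$. By Lemma \ref{identify},
\begin{equation*}
\cM(X^*)=\varprojlim\,(D_n^*\otimes_{D_n}M_n).
\end{equation*}
By Proposition \ref{key}, $D_n^*$ is flat over $D_n$. So this functor of $M$ preserves injections, which proves (i). As $D_n^{+-}$ is flat, tensoring \eqref{seq} with $M_n$ gives an exact sequence
\begin{equation*}
0\to M_n\to(D_n^+\otimes_{D_n}M_n)\oplus(D_n^-\otimes_{D_n}M_n)\to D_n^{+-}\otimes_{D_n}M_n\to0.
\end{equation*}
Since $\varprojlim^1M_n=0$, taking the limit proves (ii).
\end{proof}

\subsection{Acyclicity and c-flatness}
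We need two facts about the geometry of affinoids. Recall that a Laurent covering of $Y$ consists of the $2^r$ subdomains $Y(f_1^{\pm1},\dots,f_r^{\pm1})$ attached to some $f_1,\dots,f_r\in\cO(Y)$.
\begin{enumerate}[(a)]
\item For any finite affinoid covering $\mathfrak{V}$ of $X$, there is a Laurent covering of $X$ such that, for each of its members $Y$, the covering $\mathfrak{V}|_Y$ is refined by a Laurent covering of $Y$ \cite[Lemmas 8.2.2/2--4]{BGR}.
\item Every affinoid subdomain of $X$ is a finite union of rational subdomains of $X$ (Gerritzen--Grauert, see \cite[Theorem 3.3/20]{Bosch}).
\end{enumerate}

\begin{lemma}[{Tate's reduction, cf.\ \cite[Proposition 2.4.20]{KL1}}]\label{reduction}
Let $\cP$ be a set of affinoid subdomains of $X$ which is closed under passing to affinoid subdomains. Suppose that $Y\in\cP$ whenever $Y^+,Y^-\in\cP$ for some $f\in\cO(Y)$. If $\cP$ contains a finite covering of $X$, then $X\in\cP$.
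\end{lemma}
\begin{proof}
By induction on the number of functions, $Y\in\cP$ whenever $\cP$ contains a Laurent covering of $Y$. Apply this twice, using (a).
\end{proof}

\begin{theorem}\label{acyclic}
For every coadmissible $\sU(X)$-module $M$, the augmented \v{C}ech complex of $\Loc M$ is exact for every covering in $X_w$. In particular, $\sU$ is a sheaf on $X_w$ with vanishing higher \v{C}ech cohomology.
\end{theorem}
\begin{proof}
It is enough to treat a covering $\mathfrak{V}$ of $X$ itself. For $Z\in X_w$, let $C(Z)$ be the augmented \v{C}ech complex of $\Loc M$ for $\mathfrak{V}|_Z$. Let $\cP$ consist of those $Y$ such that $C(Z)$ is exact for all affinoid subdomains $Z\subseteq Y$.

If $Z$ lies in a member of $\mathfrak{V}$, then $Z$ is itself a member of $\mathfrak{V}|_Z$, so $C(Z)$ is contractible. Hence $\cP$ contains $\mathfrak{V}$. For any $Z$ and any $f\in\cO(Z)$, Proposition \ref{twoterm}.(ii), applied term by term, gives an exact sequence of complexes
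\begin{equation*}
0\to C(Z)\to C(Z^+)\oplus C(Z^-)\to C(Z^{+-})\to0.
\end{equation*}
So $Y^+,Y^-\in\cP$ implies $Y\in\cP$. By Lemma \ref{reduction}, $C(X)$ is exact.
\end{proof}

\begin{theorem}\label{cflat}
The map $\sU(X)\to\sU(Y)$ is c-flat for every $Y\in X_w$.
\end{theorem}
\begin{proof}
First let $Y=X(f_1/g,\dots,f_r/g)$ be rational. As $g$ is a unit on $Y$, we have $Y\subseteq Z=\{|\pi^{-c}g|\geq1\}$ for some $c$. On $Z$ the function $g$ is a unit, and $Y$ is obtained from $Z$ by imposing the conditions $|f_j/g|\leq1$ one at a time. Thus $\sU(X)\to\sU(Y)$ is a composite of $r+1$ maps which are c-flat by Proposition \ref{twoterm}.(i).

In general, use (b) to cover $Y$ by finitely many rational subdomains $Y_i$ of $X$. If $M\to M'$ is an injection of coadmissible $\sU(X)$-modules, then
\begin{equation*}
(\Loc M)(Y)\to\prod_i(\Loc M)(Y_i)\to\prod_i(\Loc M')(Y_i)
\end{equation*}
is injective, by Theorem \ref{acyclic} and the rational case. It factors through $(\Loc M')(Y)$, so $(\Loc M)(Y)\to(\Loc M')(Y)$ is injective.
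\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L=\cT(X)$, so that $\sU(Y)=\wideparen{U(\cT(Y))}$ for every $Y\in X_w$. The affinoid subdomains on which $\cT$ has a smooth Lie lattice form a basis of the topology, and $\Dcap_X$ is defined as the unique sheaf extending the restriction of $\sU$ to this basis \cite[9.1--9.3]{AW}. By Theorem \ref{acyclic}, $\sU$ is already a sheaf, so $\Dcap_X=\sU$ on $X_w$. This gives (i) and the vanishing of cohomology. Parts (ii) and (iii) are Theorems \ref{FS} and \ref{cflat}.
\end{proof}

\subsection{Glueing coadmissible modules}
A sheaf $\cM$ of $\sU$-modules on $X_w$ is \textbf{coadmissible} if $X$ has a finite affinoid covering $(Y_i)$ such that each $\cM|_{Y_i}$ is isomorphic to the localization of a coadmissible $\sU(Y_i)$-module.

Let $f\in A$ and $\cL(f)\subseteq\cA$. Fix $n\geq1$ and, for the moment, drop it from the notation. A \textbf{glueing datum} $\mathbf{N}$ consists of finitely generated $D^*$-modules $N^*$, together with a $D^+$-linear map $N^+\to N^{+-}$ and a $D^-$-linear map $N^-\to N^{+-}$ inducing isomorphisms
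\begin{equation*}
D^{+-}\otimes_{D^+}N^+\cong N^{+-}\cong D^{+-}\otimes_{D^-}N^-.
\end{equation*}
Put $\Gamma(\mathbf{N})=N^+\times_{N^{+-}}N^-$. A finitely generated $D$-module $N$ gives the glueing datum $G(N)=(D^*\otimes_DN)_*$. The proof of the next lemma is Kiehl's argument \cite{Kiehl}, cf.\ \cite[section 2.7]{KL1}.

\begin{lemma}\label{glue}
The functor $G$ is an equivalence from finitely generated $D$-modules to glueing data, with quasi-inverse $\Gamma$.
\end{lemma}
\begin{proof}
We have $\Hom(G(N),\mathbf{N})=\Hom_D(N,\Gamma(\mathbf{N}))$, and $\Gamma(G(N))=N$ by Proposition \ref{key}. So $G$ is fully faithful. We claim that for any glueing datum $\mathbf{N}$, the images of $\Gamma(\mathbf{N})$ generate $N^+$ and $N^-$.

Let $v$ and $w$ be finite columns of generators of $N^+$ and $N^-$. In $N^{+-}$ we can write $v=Pw$ and $w=Qv$, with matrices $P,Q$ over $D^{+-}$. Since $(S^-)_K=(S^{+-})_K$, the image of $D^-$ is dense in $D^{+-}$. Choose a matrix $P'$ over $D^-$ such that $E=(P'-P)Q$ has entries in $\pi\widehat{S^{+-}}$. Then $P'w=(1+E)v$ in $N^{+-}$. Consider the $R$-linear map
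\begin{equation*}
(H^+,H^-)\mapsto H^+-H^--H^-E
\end{equation*}
from pairs of square matrices over $\widehat{S^+}$ and $\widehat{S^-}$ to square matrices over $\widehat{S^{+-}}$. It is surjective modulo $\pi$ by \eqref{spans}, hence surjective by completeness. So $E$ has a preimage $(H^+,H^-)$ divisible by $\pi$. Then $1+H^+$ is invertible and $(1+H^-)(1+E)=1+H^+$, whence
\begin{equation*}
(1+H^+)v=(1+H^-)P'w\quad\text{in }N^{+-}.
\end{equation*}
The entries of these two columns define elements $m_j=(m_j^+,m_j^-)$ of $\Gamma(\mathbf{N})$ which generate $N^+$, and hence $N^{+-}$. Given $y\in N^-$, use \eqref{seq} to write its image in $N^{+-}$ as $\sum(a_j+b_j)m_j$, with $a_j\in D^+$ and $b_j\in D^-$. Then $(\sum a_jm_j^+,\,y-\sum b_jm_j^-)$ lies in $\Gamma(\mathbf{N})$. So $\Gamma(\mathbf{N})$ also generates $N^-$, as claimed.

Thus there is a componentwise surjection $G(D^r)\to\mathbf{N}$ for some $r$. Now $D^{+-}$ is flat over $D^+$ by Lemma \ref{flatcompl}. It is flat over $D^-$ by Lemma \ref{adjoin}, since $S^-$ is Noetherian and $S^{+-}=S^-[f]$. So the kernel of this surjection is again a glueing datum. Applying the claim to the kernel, we write $\mathbf{N}$ as the cokernel of a morphism $G(D^s)\to G(D^r)$. As $G$ is full and right exact, $\mathbf{N}$ lies in its essential image.
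\end{proof}

\begin{theorem}\label{kiehl}
If $\cM$ is a coadmissible sheaf of $\sU$-modules on $X_w$, then $\cM(X)$ is coadmissible and $\cM\cong\Loc\cM(X)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{reduction} to the set of those $Y$ for which $\cM|_Y$ is the localization of a coadmissible module. We may therefore assume that $X^+$ and $X^-$ have this property for some $f\in A$. Choose $\cL$ with $\cL(f)\subseteq\cA$.

For each $n$, the modules $M_n^*=D_n^*\otimes_{\sU(X^*)}\cM(X^*)$ form a glueing datum. By Lemma \ref{glue}, $M_n=M_n^+\times_{M_n^{+-}}M_n^-$ is finitely generated over $D_n$, and $D_n^*\otimes_{D_n}M_n=M_n^*$. The map $D_n\otimes_{D_{n+1}}M_{n+1}\to M_n$ becomes an isomorphism on applying $G$, so it is an isomorphism. Hence
\begin{equation*}
M=\varprojlim M_n=\cM(X^+)\times_{\cM(X^{+-})}\cM(X^-)=\cM(X)
\end{equation*}
is coadmissible, and restriction induces isomorphisms $(\Loc M)(X^*)\to\cM(X^*)$. By transitivity of $\wotimes$, restriction induces compatible isomorphisms $(\Loc M)(Y)\to\cM(Y)$ for all affinoid subdomains $Y$ of $X^+$ or of $X^-$. Both $\cM$ and $\Loc M$ are sheaves, the latter by Theorem \ref{acyclic}, so these isomorphisms glue.
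\end{proof}

For $L=\cT(X)$, Theorem \ref{kiehl} is Theorem \ref{mainmod}.(i), and Theorem \ref{acyclic} then gives Theorem \ref{mainmod}.(ii).

\end{document}
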